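\documentclass[11pt]{article}
\usepackage[top=27mm, bottom=27mm, left=25mm, right=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\title{The growth rates of focal-free and near-sunflower-free families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Alon and Holzman showed that for large $n$, the largest $r$-focal-free binary code of length $n$ and the largest family in $2^{[n]}$ with no $r$-near-sunflower both have size between $2^{n-O(n\log r/r)}$ and $2^{n-\Omega(n/r)}$. The logarithm cannot be avoided by linear codes or by codes of large minimum distance. We show that it can nevertheless be removed. Both maxima are $2^{n-\Theta(n/r)}$, and the maximum for $q$-ary codes is $q^{n-\Theta(n/r)}$, uniformly for all $q\ge2$ and $n\ge 6r$. For $r$-focal-free hypergraphs we also find the leading constant: the maximum number of edges on $n$ vertices grows like $(2-(1+o(1))\frac{\ln r}{r})^n$, where $o(1)\to0$ as $r\to\infty$. For large $r$, these results answer two questions of Huang, Shangguan, Zhang and Zhao. Finally, we confirm for every $r\ge4$ the prediction of Alon and Holzman that their upper bound for binary codes is not tight.
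\end{abstract}

\section{Introduction}

For many forbidden configurations in the Boolean cube, the largest known families avoiding the configuration come from random choice with deletions, and their exponential growth rate is smaller than the best upper bound. It is usually hard to tell which of the two is closer to the truth. In this paper we decide this for large focal families and near-sunflowers. The upper bounds turn out to be nearly right.

Write $[n]=\{1,\ldots,n\}$, and let $\binom{[n]}{k}$ be the family of its $k$-subsets. For $\bm x,\bm y\in[q]^n$, put $D(\bm x,\bm y)=\{i\in[n]:x_i\ne y_i\}$. We use $\log$ for the binary logarithm and $\ln$ for the natural one. The following notions are due to Alon and Holzman~\cite{AH}.

\begin{definition}
Let $r\ge3$.
\begin{itemize}
\item[{\rm(i)}] Distinct sets $A_0,\ldots,A_{r-1}$ form an \emph{$r$-focal hypergraph} with focus $A_0$ if the sets $A_0\setminus A_i$, $i\in[r-1]$, are pairwise disjoint.
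\item[{\rm(ii)}] Distinct vectors $\bm x^0,\ldots,\bm x^{r-1}\in[q]^n$ form an \emph{$r$-focal code} with focus $\bm x^0$ if the sets $D(\bm x^0,\bm x^i)$, $i\in[r-1]$, are pairwise disjoint.
\item[{\rm(iii)}] For $r\ge4$, a collection of $r$ distinct sets is an \emph{$r$-near-sunflower} if the number of them containing any given element is $0$, $1$, $r-1$ or $r$.
\end{itemize}
\end{definition}

Let $f_r(n)$ and $f_r(n,k)$ be the largest sizes of subfamilies of $2^{[n]}$ and $\binom{[n]}k$, respectively, that contain no $r$-focal hypergraph. Let $f_r^q(n)$ be the largest size of a subset of $[q]^n$ that contains no $r$-focal code. Such families and codes are called \emph{$r$-focal-free}. Finally, let $g_r(n)$ be the largest size of a subfamily of $2^{[n]}$ with no $r$-near-sunflower.

For hypergraphs, Alon and Holzman \cite[Theorem 5.2 and Corollary 5.3]{AH} proved that, with $t=k-\lfloor\frac{k}{r-1}\rfloor$,
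\begin{equation}\label{eq:AH-hyp}
f_r(n,k)\le(r-1)\binom nt\Big/\binom kt
\qquad\text{and}\qquad
\limsup_{n\to\infty}f_r(n)^{1/n}\le1+\frac{r-2}{(r-1)^{\frac{r-1}{r-2}}}.
\end{equation}
Huang, Shangguan, Zhang and Zhao~\cite{HSZZ} determined $f_r(n,k)$ asymptotically for fixed $r,k$ as $n\to\infty$, and $f_r^q(n)$ for fixed $r,n$ as $q\to\infty$. They asked for better bounds in the two settings where the growth is exponential, namely for $f_r(n)$, and for $f_r^q(n)$ with $q$ fixed.

A family in which $|A\setminus B|>\frac k{r-1}$ for all distinct $k$-sets $A,B$ is $r$-focal-free. A greedy choice of such a family with $k=\lceil n/2\rceil$ has growth rate $2-(2+o(1))\frac{\ln r}{r}$, while the upper bound in \eqref{eq:AH-hyp} is $2-(1+o(1))\frac{\ln r}r$. This factor of $2$ is the familiar one between the Gilbert--Varshamov and sphere-packing bounds. Our first result removes it.

\begin{theorem}\label{thm:hyp}
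Let $r\ge3$ and $1\le k\le n$, and put $Q=1+(r-1)\frac{n-k}{k}$. Then
\[
\binom nk\Bigl(2^{11}Q\log^2(4Q)\Bigr)^{-\frac{k}{r-1}}\le f_r(n,k)\le(r-1)\binom nk Q^{-\lfloor\frac k{r-1}\rfloor}.
\]
Moreover, as $r\to\infty$, the lower and upper limits of the sequence $(f_r(n)^{1/n})_{n\ge1}$ are both equal to
\[
2-\frac{\ln r+O(\ln\ln r)}{r}.
\]
\end{theorem}

\noindent The upper bounds here follow from \eqref{eq:AH-hyp}; the lower bounds are new.

For codes and near-sunflowers, the bounds of Alon and Holzman \cite[Theorems 1.3 and 3.1]{AH} are
\begin{gather}
c\,q^n\bigl((q-1)(r-1)+1\bigr)^{-\frac n{r-1}}\le f_r^q(n)\le(r-1)\,q^{\,n-\lfloor\frac n{r-1}\rfloor},\label{eq:AH-code}\\
c\,2^n(r+1)^{-\frac n{r-1}}\le g_r(n)\le f_r^2(n),\label{eq:AH-ns}
\end{gather}
where $c>0$ does not depend on $n$. Call $n-\log_q|\C|$ the \emph{redundancy} of a code $\C\subseteq[q]^n$. For fixed $q$ and large $n$, these bounds place the optimal redundancy between the orders $n/r$ and $n\log r/r$.

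For the standard sources of binary examples, the larger order is the correct one. A code of minimum distance greater than $\frac n{r-1}$ is $r$-focal-free, but the sphere-packing bound forces its redundancy to be $\Omega(n\log r/r)$. A binary linear code is $r$-focal-free exactly when it has no $r-1$ nonzero words with disjoint supports, and a theorem of Plagne and Schmid~\cite[Theorem 2]{PS} again forces redundancy $\Omega(n\log r/r)$. Our next two results show that general families need no logarithm.

\begin{theorem}\label{thm:code}
For all $q\ge2$, $r\ge3$ and $n\ge1$,
\[
f_r^q(n)\ge q^n\bigl(2^{11}q\log^2q\bigr)^{-\frac n{r-1}}.
\]
In particular, $f_r^2(n)\ge2^{\,n-\frac{12n}{r-1}}$.
\end{theorem}

\begin{theorem}\label{thm:ns}
For all $r\ge4$ and $n\ge1$, we have $g_r(n)\ge2^{\,n-\frac{44n}{r-1}}$.
\end{theorem}

By Theorem~\ref{thm:code} and \eqref{eq:AH-code}, for $q\ge4$ and large $n$ the optimal redundancy is $\bigl(1+O(\frac{\log\log q}{\log q})\bigr)\frac n{r-1}$, where the implied constant does not depend on $r$.

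We complement the constructions with two upper bounds. The first remains useful when $r$ is so large that the factor $r-1$ makes \eqref{eq:AH-code} trivial. The second confirms, for every $r\ge4$, the belief stated in \cite[Section 4]{AH} that the upper bound in \eqref{eq:AH-code} is not tight for $q=2$.

\begin{theorem}\label{thm:upper}
{\rm(i)} For all $q\ge2$, $r\ge3$ and $n\ge1$, we have $f_r^q(n)\le q^{\,n-\lfloor\frac{n}{6(r-1)}\rfloor}$.

\noindent{\rm(ii)} There is an absolute constant $\gamma>1$ such that $f_r^2(n)\le2^{\,n-\frac{\gamma n}{r-1}}$ for all $r\ge4$ and $n\ge n_0(r)$. For large $r$ one may take $\gamma=1.007$. Also, $f_4^2(n)\le2^{0.665n}$ for large $n$.
\end{theorem}

Since $2^{11}q\log^2q\le q^{12}$ for every integer $q\ge2$, and $g_r(n)\le f_r^2(n)$, we obtain the following.

\begin{corollary}
For all $n\ge6r$ and $q\ge2$, with absolute implied constants,
\[
f_r^q(n)=q^{\,n-\Theta(n/r)}\quad(r\ge3)\qquad\text{and}\qquad g_r(n)=2^{\,n-\Theta(n/r)}\quad(r\ge4).
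\]
\end{corollary}

We now describe the idea behind the constructions, in the binary case. Forbidding all distances up to $d\approx n/r$ costs about $d\log r$ bits of redundancy. We allow close pairs instead, but require each of them to lie on a common Hamming sphere of radius about $\eps n$, where every codeword is assigned one such sphere. This costs only $d\log(2/\eps)$ bits, because a sphere of linear radius grows by a bounded factor when the radius increases by one. If $\bm x$ and $\bm y$ lie on a sphere with center $\bm b$, then at least half of $D(\bm x,\bm y)$ lies in the small set $D(\bm x,\bm b)$. So there is little room for disjoint differences of size close to $d$. Smaller differences are treated in the same way with smaller spheres, and the costs at the successive scales form a convergent series. For hypergraphs we use stars in place of spheres. For near-sunflowers we subdivide the spheres, so that the majority vector is forced to lie on them too.

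\paragraph{Outline of the paper.}
Section~\ref{sec:hyp} proves Theorem~\ref{thm:hyp} and contains the selection lemma used in all three constructions. Section~\ref{sec:code} proves Theorem~\ref{thm:upper}\,(i) and Theorem~\ref{thm:code}, and Section~\ref{sec:ns} proves Theorem~\ref{thm:ns}. Open problems are collected in Section~\ref{sec:end}. Theorem~\ref{thm:upper}\,(ii) is proved in Appendix~\ref{app}.

\paragraph{Related work.}
Our selection lemma adapts the random ordering of C\u{a}linescu, Karloff and Rabani~\cite{CKR}. The idea of keeping the points that are well placed at all scales at once comes from the work of Mendel and Naor~\cite{MN} on metric Ramsey problems. The use of spheres to avoid configurations goes back to Behrend~\cite{Beh}. Prescribing the intersection sizes with small blocks, as we do in Section~\ref{sec:ns}, is a device from constructions of sunflower-free families; see Deuber, Erd\H{o}s, Gunderson, Kostochka and Meyer~\cite{DEGKM}.

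Near-sunflowers were introduced as a relaxation of sunflowers, and the case $r=4$ had been studied by Alon, K\"orner and Monti~\cite{AKM}. Buci\'c, He and Lee~\cite{BHL} recently proved the Erd\H{o}s--Szemer\'edi sunflower conjecture. The best lower bound that they record for families in $2^{[n]}$ without an $r$-sunflower is $(2-O(\frac{\log\log r}{r}))^n$, from~\cite{DEGKM}. For large $r$ the families in Theorem~\ref{thm:ns} exceed this size, although they avoid all near-sunflowers. Zhong, Huang and Zhang~\cite{ZHZ} studied a common generalization of focal-free and cover-free families, to which our constructions also apply (see Remark~\ref{rem:threshold}).

\section{Focal-free hypergraphs}\label{sec:hyp}

This section is devoted to Theorem~\ref{thm:hyp}. A \emph{weight function} is a map $w:[n]\to\mathbb R_{\ge0}$, and we write $w(S)=\sum_{i\in S}w(i)$. The indicator function of $S$ is denoted by $\one_S$. We shall certify that a family is focal-free by means of weights that depend on the focus.

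\begin{observation}\label{obs:weights}
Let $\F\subseteq2^{[n]}$. Suppose that each $A\in\F$ has a weight function $w_A$ with $w_A([n])\le r-1$ and $w_A(A\setminus B)>1$ for all $B\in\F\setminus\{A\}$. Then $\F$ is $r$-focal-free. The same holds for codes, with $D(\bm x,\bm y)$ in place of $A\setminus B$.
\end{observation}

\noindent Indeed, $r-1$ disjoint sets of weight greater than $1$ have total weight greater than $r-1$.

We also record some elementary estimates. For $0<\eta\le\frac18$ we have $\eta\log\frac1\eta\le\frac38$, and
\begin{equation}\label{eq:eta}
\frac1{(1-\eta)^2}\le1+3\eta,\quad
\frac{2+\eta}{(1-\eta)^3}\le2+10\eta,\quad
\frac{1+\eta}{(1-\eta)^2}\le1+4\eta,\quad
\frac{1+\eta}{(1-\eta)^3}\le1+6\eta.
\end{equation}
Each left side in \eqref{eq:eta} is convex, so it is enough to check $\eta=0$ and $\eta=\frac18$.

\subsection{The upper bound of $f_r(n,k)$}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:hyp}]
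Let $a=\lfloor\frac k{r-1}\rfloor$ and $t=k-a$. The bound on $f_r(n,k)$ is trivial if $a=0$. Otherwise,
\[
\binom nt\Big/\binom kt=\binom nk\Big/\binom{n-k+a}{a}
\qquad\text{and}\qquad
\binom{n-k+a}{a}\ge\Bigl(1+\frac{n-k}a\Bigr)^a\ge Q^a,
\]
so it follows from the first inequality in \eqref{eq:AH-hyp}. The right side of the second inequality in \eqref{eq:AH-hyp} equals
\[
1+\Bigl(1-\frac1{r-1}\Bigr)\exp\Bigl(-\frac{\ln(r-1)}{r-2}\Bigr)=2-\frac{\ln r+O(1)}r.\qedhere
\]
\end{proof}

\subsection{The lower bound of $f_r(n,k)$}

We prove the following weighted statement.

\begin{theorem}\label{thm:hyp-weights}
Let $1\le k\le n$, let $s\ge1$ be real, and put $Q=1+s\frac{n-k}k$. There is a family $\F\subseteq\binom{[n]}k$ with
\[
|\F|\ge\binom nk\bigl(2^{11}Q\log^2(4Q)\bigr)^{-k/s}
\]
in which each $A\in\F$ has a weight function $w_A$ such that $w_A([n])\le s$ and $w_A(A\setminus B)>1$ for all $B\in\F\setminus\{A\}$.
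\end{theorem}

We first set up the selection procedure in an arbitrary finite metric space $(X,\dist)$.

\begin{definition}
A \emph{cell system} is a finite indexed family $\cS$ of subsets of $X$, called \emph{cells}, whose union is $X$. Cells with different indices are regarded as different. A cell is \emph{$d$-close} to $x\in X$ if it contains a point at distance at most $d$ from $x$. For reals $d\ge0$ and $0<p\le1$, the system is \emph{$(d,p)$-stable} if for every $x\in X$, at least a $p$-fraction of the cells that are $d$-close to $x$ contain $x$.
\end{definition}

\begin{lemma}\label{lem:select}
For $0\le j\le J$, let $\cS_j$ be a $(d_j,p_j)$-stable cell system on $X$. Then there is a set $Y\subseteq X$ with $|Y|\ge|X|\prod_{j=0}^Jp_j$, together with cells $S_j(x)\in\cS_j$ for $x\in Y$ and $0\le j\le J$, such that
\begin{itemize}
\item[{\rm(i)}] $x\in S_j(x)$;
\item[{\rm(ii)}] if $x,y\in Y$ and $\dist(x,y)\le d_j$, then $S_j(x)=S_j(y)$.
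\end{itemize}
\end{lemma}

\begin{proof}
Order each $\cS_j$ uniformly at random, independently for different $j$. For $x\in X$, let $S_j(x)$ be the first cell of $\cS_j$ that is $d_j$-close to $x$. Let $Y$ consist of the points $x$ that lie in $S_j(x)$ for every $j$, so that (i) holds. The cell $S_j(x)$ is uniformly distributed among the cells of $\cS_j$ that are $d_j$-close to $x$. Hence $\Pr(x\in Y)\ge\prod_jp_j$, and some choice of the orders gives a set $Y$ of the required size.

Now let $x,y\in Y$ with $\dist(x,y)\le d_j$. Since $S_j(y)$ contains $y$, it is $d_j$-close to $x$, and so it does not precede $S_j(x)$. By symmetry, $S_j(x)$ does not precede $S_j(y)$. This proves (ii).
\end{proof}

Give $\binom{[n]}k$ the metric $\dist(A,B)=|A\setminus B|=|B\setminus A|$. The \emph{star} with kernel $T$ is the family of all $k$-sets containing $T$.

\begin{lemma}\label{lem:stars}
Let $0<\eps<1$, $N\ge n-k$ and $0<d\le N/\eps$. The stars with kernels of size $k-\lfloor\eps k\rfloor$, indexed by their kernels, form a $\bigl(d,(\frac{\eps d}{eN})^d\bigr)$-stable cell system on $\binom{[n]}k$.
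\end{lemma}

\begin{proof}
Put $\rho=\lfloor\eps k\rfloor$. A $k$-set $A$ lies in exactly $\binom k\rho$ cells. If the star with kernel $T$ is $d$-close to $A$, then $i=|T\setminus A|$ is at most $d$, and $|A\setminus T|=\rho+i$. For $u\ge\rho$ we have $\binom k{u+1}\le\frac k{u+1}\binom ku\le\frac1\eps\binom ku$. Using also $\frac N{\eps d}\ge1$, we see that the number of $d$-close cells is at most
\[
\sum_{0\le i\le d}\binom{n-k}i\binom k{\rho+i}
\le\binom k\rho\sum_{0\le i\le d}\Bigl(\frac N{\eps d}\Bigr)^i\frac{d^i}{i!}
\le\binom k\rho\Bigl(\frac{eN}{\eps d}\Bigr)^d.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hyp-weights}]
Let $L=\log(4Q)\ge2$, $\eta=\frac1{4L}\le\frac18$ and $N=\frac{Qk}s=n-k+\frac ks$. For $j\ge0$, put
\[
d_j=\frac{\eta^j}{1-\eta}\cdot\frac ks,\qquad\eps_j=\eta^{2j+2},
\]
and fix $J\ge0$ with $d_{J+1}<1$. Let $\cS_j$ be the system in Lemma~\ref{lem:stars} with $\eps=\eps_j$. We have $\eps_jd_j\le k/s\le N$ and $\frac{eN}{\eps_jd_j}\le4Q\eta^{-3j-2}$. Thus $\cS_j$ is $(d_j,p_j)$-stable with $p_j=(4Q\eta^{-3j-2})^{-d_j}$.

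Let $\F$ be the set given by Lemma~\ref{lem:select}. By \eqref{eq:eta},
\begin{align*}
\log\frac{\binom nk}{|\F|}
&\le\sum_{j\ge0}d_j\Bigl(L+(3j+2)\log\frac1\eta\Bigr)
=\frac ks\Bigl(\frac L{(1-\eta)^2}+\frac{2+\eta}{(1-\eta)^3}\log\frac1\eta\Bigr)\\
&\le\frac ks\Bigl(L+\frac34+2\log(4L)+\frac{15}4\Bigr)
\le\frac ks\bigl(\log Q+2\log L+11\bigr).
\end{align*}
So $\F$ has the required size.

For $A\in\F$, let $T_j(A)$ be the kernel of the star $S_j(A)$, and define
\[
w_A=\frac1{d_0}\one_A+\sum_{j=0}^J\frac1{d_{j+1}}\one_{A\setminus T_j(A)}.
\]
Since $|A\setminus T_j(A)|\le\eps_jk$, we get $w_A([n])\le\frac k{d_0}\bigl(1+\sum_{j\ge0}\eta^{j+1}\bigr)=s$.

Let $B\in\F\setminus\{A\}$. If $|A\setminus B|>d_0$, then the first term alone gives $w_A(A\setminus B)>1$. Otherwise, as $|A\setminus B|\ge1>d_{J+1}$, there is some $j\le J$ with $d_{j+1}<|A\setminus B|\le d_j$. Lemma~\ref{lem:select} gives $T_j(A)=T_j(B)\subseteq B$, and hence $A\setminus B\subseteq A\setminus T_j(A)$. Therefore $w_A(A\setminus B)\ge|A\setminus B|/d_{j+1}>1$.
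\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:hyp}]
The bound on $f_r(n,k)$ follows from Observation~\ref{obs:weights} and Theorem~\ref{thm:hyp-weights} with $s=r-1$. For $k=\lceil n/2\rceil$ we have $Q\le r$, and so
\[
\liminf_{n\to\infty}f_r(n)^{1/n}\ge2\bigl(2^{11}r\log^2(4r)\bigr)^{-\frac1{2(r-1)}}=2-\frac{\ln r+2\ln\ln r+O(1)}r.\qedhere
\]
\end{proof}

\section{Focal-free codes}\label{sec:code}

From now on, $\dist(\bm x,\bm y)=|D(\bm x,\bm y)|$ is the Hamming distance. Given a code $\C$ and a codeword $\bm x\in\C$, we call the sets $D(\bm x,\bm y)$, $\bm y\in\C\setminus\{\bm x\}$, the \emph{differences} of $\bm x$. They are nonempty, and $\C$ is $r$-focal-free if and only if no codeword has $r-1$ pairwise disjoint differences.

\subsection{The upper bound of $f_r^q(n)$}

We use the set-pairs theorem of Bollob\'as~\cite{Bol}: if $U_1,\ldots,U_M$ are $m$-sets and $E_1,\ldots,E_M$ are $a$-sets such that $U_i\cap E_{i'}=\emptyset$ exactly when $i=i'$, then $M\le\binom{m+a}a$.

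\begin{lemma}\label{lem:short}
Let $a,j$ be positive integers with $2aj<n$, and let $\C\subseteq[q]^n$ be any code. All but at most
\[
q^n\Bigl(\frac{2aj}{(q-1)(n-2aj)}\Bigr)^a
\]
codewords have $j$ pairwise disjoint differences, each of size at most $2a$.
\end{lemma}

\begin{proof}
Let $\C_0$ be the set of exceptional codewords, and put $m=2a(j-1)$. For $\bm x\in\C_0$, take a maximal collection of pairwise disjoint differences of $\bm x$ of size at most $2a$, and extend its union to an $m$-set $U_{\bm x}$. By maximality, $U_{\bm x}$ meets every difference of $\bm x$ of size at most $2a$.

Count the pairs $(\bm x,\bm z)\in\C_0\times[q]^n$ for which $D(\bm x,\bm z)$ is an $a$-set disjoint from $U_{\bm x}$. Each $\bm x$ is in $\binom{n-m}a(q-1)^a$ pairs. Suppose that distinct $\bm x,\bm y$ are paired with the same $\bm z$. Then $\dist(\bm x,\bm y)\le2a$, so $x_i\ne y_i$ for some $i\in U_{\bm x}$. Since $x_i=z_i$, we get $U_{\bm x}\cap D(\bm y,\bm z)\ne\emptyset$. By the set-pairs theorem, each $\bm z$ is in at most $\binom{m+a}a$ pairs. The lemma follows, because
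\[
\binom{m+a}a\Big/\binom{n-m}a=\prod_{i=0}^{a-1}\frac{m+a-i}{n-m-i}\le\Bigl(\frac{2aj}{n-2aj}\Bigr)^a.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}\,{\rm(i)}]
Let $j=r-1$ and $a=\lfloor\frac n{6j}\rfloor$. We may assume that $a\ge1$. In an $r$-focal-free code $\C$, every codeword is exceptional in Lemma~\ref{lem:short}. Since $2aj\le n/3$, we get $|\C|\le q^n(2q-2)^{-a}\le q^{n-a}$.
\end{proof}

\subsection{The lower bound of $f_r^q(n)$}

By Observation~\ref{obs:weights}, Theorem~\ref{thm:code} follows from the case $s=r-1$ of the next result.

\begin{theorem}\label{thm:code-weights}
Let $q\ge2$ and $n\ge1$, and let $s\ge1$ be real. There is a code $\C\subseteq[q]^n$ with
\[
|\C|\ge q^n\bigl(2^{11}q\log^2q\bigr)^{-n/s}
\]
in which each $\bm x\in\C$ has a weight function $w_{\bm x}$ such that $w_{\bm x}([n])\le s$ and $w_{\bm x}(D(\bm x,\bm y))>1$ for all $\bm y\in\C\setminus\{\bm x\}$.
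\end{theorem}

The cells will be the spheres $\{\bm x:\dist(\bm x,\bm b)=\rho\}$, indexed by their centers $\bm b\in[q]^n$. We need two facts about them.

\begin{lemma}\label{lem:spheres}
Let $0<\eps\le\frac12$, $\rho=\lfloor\eps n\rfloor$ and $d\ge0$, and write $N_i=\binom ni(q-1)^i$. For every $\bm x\in[q]^n$, at most $(q/\eps)^dN_\rho$ vectors $\bm b$ satisfy $|\dist(\bm x,\bm b)-\rho|\le d$. Consequently, the spheres of radius $\rho$ form a $(d,(\eps/q)^d)$-stable cell system.
\end{lemma}

\begin{proof}
Let $\theta=(q-1)/\eps$ and $m=\lfloor d\rfloor$. For $0\le i\le\rho$ we have $N_i\le N_\rho$, since $\rho\le n/2$. For $i\ge\rho$ we have $N_{i+1}\le\theta N_i$, since $i+1>\eps n$. So the number of vectors in question is at most
\[
(m+1+\theta+\cdots+\theta^m)N_\rho\le(2+\theta)^mN_\rho\le(q/\eps)^dN_\rho.
\]
Exactly $N_\rho$ spheres contain $\bm x$. By the triangle inequality, the center of any sphere that is $d$-close to $\bm x$ is among the vectors just counted.
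\end{proof}

\begin{lemma}\label{lem:half}
If $\dist(\bm x,\bm b)=\dist(\bm y,\bm b)$, then $|D(\bm x,\bm y)\cap D(\bm x,\bm b)|\ge\frac12\dist(\bm x,\bm y)$.
\end{lemma}

\begin{proof}
Let $U=D(\bm x,\bm b)$ and $V=D(\bm y,\bm b)$. Then $D(\bm x,\bm y)\setminus U=V\setminus U$ and $D(\bm x,\bm y)\cap U\supseteq U\setminus V$. Since $|U|=|V|$, the sets $U\setminus V$ and $V\setminus U$ have the same size.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:code-weights}]
Let $L=\log q\ge1$ and $\eta=\frac1{8L}$. For $j\ge0$, put
\[
d_j=\eta^j\cdot\frac{1+\eta}{1-\eta}\cdot\frac ns,\qquad\eps_j=\eta^{2j+2},
\]
and fix $J\ge0$ with $d_{J+1}<1$. Let $\cS_j$ consist of the spheres of radius $\lfloor\eps_jn\rfloor$. By Lemma~\ref{lem:spheres}, it is $(d_j,(\eps_j/q)^{d_j})$-stable. Let $\C$ be the set given by Lemma~\ref{lem:select}. By \eqref{eq:eta},
\begin{align*}
\log\frac{q^n}{|\C|}
&\le\sum_{j\ge0}d_j\Bigl(L+(2j+2)\log\frac1\eta\Bigr)
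=\frac ns\Bigl(\frac{1+\eta}{(1-\eta)^2}L+\frac{2(1+\eta)}{(1-\eta)^3}\log\frac1\eta\Bigr)\\
&\le\frac ns\Bigl(L+\frac12+2\log(8L)+\frac92\Bigr)
=\frac ns\bigl(L+2\log L+11\bigr),
\end{align*}
as required.

For $\bm x\in\C$, let $\bm b_j(\bm x)$ be the center of $S_j(\bm x)$, and define
\[
w_{\bm x}=\frac1{d_0}\one_{[n]}+\sum_{j=0}^J\frac2{d_{j+1}}\one_{D(\bm x,\bm b_j(\bm x))}.
\]
Then $w_{\bm x}([n])\le\frac n{d_0}\bigl(1+2\sum_{j\ge0}\eta^{j+1}\bigr)=s$.

Let $\bm y\in\C\setminus\{\bm x\}$. If $\dist(\bm x,\bm y)>d_0$, then the first term gives $w_{\bm x}(D(\bm x,\bm y))>1$. Otherwise $d_{j+1}<\dist(\bm x,\bm y)\le d_j$ for some $j\le J$, and both vectors lie on the sphere $S_j(\bm x)$. By Lemma~\ref{lem:half}, more than $d_{j+1}/2$ elements of $D(\bm x,\bm y)$ belong to $D(\bm x,\bm b_j(\bm x))$. Again $w_{\bm x}(D(\bm x,\bm y))>1$.
\end{proof}

\begin{remark}\label{rem:threshold}
Let $c>\ell\ge1$ be integers, and take $s=c/\ell$ in Theorem~\ref{thm:hyp-weights} or Theorem~\ref{thm:code-weights}. Then for any focus and any $c$ other members, some element lies in more than $\ell$ of the $c$ differences. Indeed, the weights of the differences would otherwise sum to at most $\ell s=c$. So both lower bounds extend to the threshold versions of the problem studied in~\cite{ZHZ}.
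\end{remark}

\section{Near-sunflower-free families}\label{sec:ns}

We identify $2^{[n]}$ with $\{0,1\}^n$. If $\bm x^1,\ldots,\bm x^r$ form a near-sunflower and $\bm z$ is their coordinatewise majority, then the sets $D(\bm z,\bm x^i)$ are pairwise disjoint. The difficulty is that $\bm z$ need not belong to the family, and so it need not lie on the spheres used above. We deal with this by using smaller cells.

Given a partition $[n]=V_1\cup\cdots\cup V_t$ into \emph{blocks}, let
\[
\sigma(\bm x,\bm b)=\bigl(|D(\bm x,\bm b)\cap V_1|,\ldots,|D(\bm x,\bm b)\cap V_t|\bigr).
\]
The \emph{block spheres} of radius $\rho$ are the sets $\{\bm x:\sigma(\bm x,\bm b)=\bm u\}$. They are indexed by the pairs $(\bm b,\bm u)\in\{0,1\}^n\times\mathbb Z_{\ge0}^t$ with $u_1+\cdots+u_t=\rho$.

\begin{lemma}\label{lem:blocks}
Let $0<\eps\le\frac12$ and $d>0$. If $d<1$ or $e(1+2t/d)\le1/\eps$, then the block spheres of radius $\rho=\lfloor\eps n\rfloor$ form a $(d,(\eps^2/2)^d)$-stable cell system on $\{0,1\}^n$.
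\end{lemma}

\begin{proof}
A vector $\bm x$ lies in exactly $\binom n\rho$ cells, one for each $\bm b$ at distance $\rho$ from it. If $d<1$, no other cell is $d$-close to $\bm x$. So assume that $d\ge1$.

If the cell with index $(\bm b,\bm u)$ is $d$-close to $\bm x$, then
\[
|\dist(\bm x,\bm b)-\rho|\le d\qquad\text{and}\qquad\|\bm u-\sigma(\bm x,\bm b)\|_1\le d.
\]
By Lemma~\ref{lem:spheres}, there are at most $(2/\eps)^d\binom n\rho$ choices of $\bm b$. The vector $\bm u-\sigma(\bm x,\bm b)$ is determined by its positive and negative parts, which consist of $2t$ nonnegative integers with sum at most $m=\lfloor d\rfloor$. So, given $\bm b$, the number of choices of $\bm u$ is at most
\[
\binom{2t+m}m\le e^m\Bigl(1+\frac{2t}m\Bigr)^m\le e^d\Bigl(1+\frac{2t}d\Bigr)^d\le\eps^{-d},
\]
where we used that $(1+2t/v)^v$ increases with $v$. Multiplying the two bounds proves the lemma.
\end{proof}

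\begin{proof}[Proof of Theorem~\ref{thm:ns}]
For $j\ge0$, put
\[
d_j=8^{-j}\cdot\frac97\cdot\frac n{r-1},\qquad
\eps_j=8^{-2j-2},\qquad
\rho_j=\lfloor\eps_jn\rfloor,\qquad
\beta_j=\frac{\eps_jn}{d_{j+1}}=8^{-j-1}\frac n{d_0}.
\]
Let $J\ge0$ be the least index with $\beta_J\le1$. For $0\le j\le J$, fix a partition of $[n]$ into $t_j\le\lceil n/\beta_j\rceil$ blocks, each of size at most $\lceil\beta_j\rceil$. Let $\cS_j$ consist of the corresponding block spheres of radius $\rho_j$.

We apply Lemma~\ref{lem:blocks} with $d=2d_j$. If $2d_j\ge1$, then $n/\beta_j=8^{j+1}d_0\ge1$, and so $t_j\le2\cdot8^{j+1}d_0$. In that case
\[
e\Bigl(1+\frac{2t_j}{2d_j}\Bigr)\le e\bigl(1+2\cdot8^{2j+1}\bigr)\le8^{2j+2}=\frac1{\eps_j}.
\]
Thus $\cS_j$ is $(2d_j,(\eps_j^2/2)^{2d_j})$-stable in all cases. Lemma~\ref{lem:select} now gives a family $\F\subseteq\{0,1\}^n$ with
\[
\log\frac{2^n}{|\F|}\le\sum_{j\ge0}2d_j\bigl(1+12(j+1)\bigr)
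=\frac{18}7\Bigl(\frac87+12\cdot\frac{64}{49}\Bigr)\frac n{r-1}<\frac{44n}{r-1}.
\]

Suppose that $\bm x^1,\ldots,\bm x^r\in\F$ form a near-sunflower. Let $\bm z$ be their majority vector, so that the sets $P_i=D(\bm z,\bm x^i)$ are pairwise disjoint. For each $j\le J$, the vectors $\bm x^i$ with $|P_i|\le d_j$ are within distance $2d_j$ of one another. By Lemma~\ref{lem:select}, they all lie in one cell of $\cS_j$. We count the indices $i$ according to the size of $P_i$.

By disjointness, fewer than $n/d_0$ indices satisfy $|P_i|>d_0$. At level $J$ the blocks are singletons, so each cell has at most one point. Hence at most one index satisfies $|P_i|\le d_J$.

For $0\le j<J$, let $I_j=\{i:d_{j+1}<|P_i|\le d_j\}$. We claim that $|I_j|\le2\beta_j$. As $\beta_j>1$, this is clear if $|I_j|\le\lceil\beta_j\rceil$. So assume that $|I_j|>\lceil\beta_j\rceil$, and let $(\bm b,\bm u)$ index a cell of $\cS_j$ that contains $\bm x^i$ for all $i\in I_j$. Each block $V_\ell$ has fewer than $|I_j|$ elements, so it is disjoint from $P_i$ for some $i\in I_j$. For this $i$ the vectors $\bm z$ and $\bm x^i$ agree on $V_\ell$, which gives $|D(\bm z,\bm b)\cap V_\ell|=u_\ell$. Summing over $\ell$, we obtain
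\[
\dist(\bm z,\bm b)=\rho_j=\dist(\bm x^i,\bm b)\qquad\text{for all }i\in I_j.
\]
By Lemma~\ref{lem:half}, each of the disjoint sets $P_i$, $i\in I_j$, has more than $d_{j+1}/2$ elements in $D(\bm z,\bm b)$. Therefore $|I_j|\le2\rho_j/d_{j+1}\le2\beta_j$, as claimed.

Adding up these bounds yields
\[
r<\frac n{d_0}+1+2\sum_{j\ge0}\beta_j=\frac97\cdot\frac n{d_0}+1=r.
\]
This contradiction shows that $\F$ has no $r$-near-sunflower.
\end{proof}

\section{Concluding remarks}\label{sec:end}

We have found the order of the optimal redundancy of focal-free codes and near-sunflower-free families. For focal-free hypergraphs with $r$ large, and for codes with $q$ large, we have also found the leading constant. The exact growth rate for a fixed $r$ is not determined here, and the following questions remain.

\begin{itemize}
\item For large $r$ and $n\to\infty$, the optimal redundancy of a binary $r$-focal-free code lies between $1.007$ and $12$ times $\frac n{r-1}$. Is there an asymptotic constant, and is it the same for near-sunflowers? We have not optimized $12$ or $44$, and for small $r$ the lower bounds in \eqref{eq:AH-code} and \eqref{eq:AH-ns} are better than ours.

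\item Our proofs place the growth rate of $f_r(n)$ between $2-\frac{\ln r+2\ln\ln r+O(1)}r$ and $2-\frac{\ln r+O(1)}r$. Is a term of order $\ln\ln r$ needed? Similarly, can the factor $\log^2q$ in Theorem~\ref{thm:code} be replaced by a constant?

\item Lemma~\ref{lem:select} orders exponentially many cells. Are there binary $r$-focal-free codes of redundancy $O(n/r)$ that can be encoded in polynomial time? By~\cite{PS}, they cannot be linear when $r$ is large.
\end{itemize}

\appendix

\section{Proof of Theorem~\ref{thm:upper}\,(ii)}\label{app}

We first find a few short disjoint differences, and then apply the counting argument of \cite[Theorem 5.2]{AH} to the remaining coordinates. Throughout, $s=r-1$ and $h$ is the binary entropy function.

We use two classical bounds (see \cite[Chapter 17]{MS}). Fix $0<\delta<\frac12$, and consider a binary code of length $n$ and minimum distance at least $\delta n$. Its size is at most $2^{(1-h(\delta/2)+o(1))n}$, by the sphere-packing bound. Its size is also at most $2^{(1-h(\xi)+o(1))n}$ whenever $0<\xi<\frac12$ and $2\xi(1-\xi)\le\delta$, by the Elias--Bassalygo bound.

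\begin{lemma}\label{lem:rest}
Let $\C\subseteq\{0,1\}^n$ be $r$-focal-free, let $1\le j\le s-2$ and $0\le m<n$ be integers, and put $\tau=\lfloor\frac{n-m}{s-j}\rfloor$. The number of codewords that have $j$ pairwise disjoint differences of total size at most $m$ is at most
\[
(s-j)\,2^{n-\tau}\binom n\tau\Big/\binom{n-m}\tau\le(s-j)\,2^{n-\tau}\Bigl(\frac{s-j}{s-j-1}\Bigr)^m.
\]
\end{lemma}

\begin{proof}
Let $\bm x$ be such a codeword, and let $U$ be an $m$-set containing the $j$ differences. Call a $\tau$-set \emph{free} for $\bm x$ if it contains no difference of $\bm x$. Among any $s-j$ pairwise disjoint $\tau$-subsets of $[n]\setminus U$, at least one is free, since otherwise $\bm x$ would have $s$ disjoint differences. By averaging, at least $\frac1{s-j}\binom{n-m}\tau$ sets are free for $\bm x$.

On the other hand, the codewords for which a given set $T$ is free have distinct restrictions to $[n]\setminus T$. So there are at most $2^{n-\tau}$ of them, and double counting gives the first bound. The second follows from
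\[
\binom n\tau\Big/\binom{n-m}\tau=\prod_{i=1}^m\Bigl(1-\frac\tau{n-m+i}\Bigr)^{-1}\le\Bigl(1-\frac1{s-j}\Bigr)^{-m}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}\,{\rm(ii)}]
Let $\kappa_r=\liminf_{n\to\infty}\bigl(1-\frac1n\log f_r^2(n)\bigr)$. It suffices to prove that $s\kappa_r>1.007$ for all large $r$, that $s\kappa_r>1$ for every $r\ge5$, and that $\kappa_4>0.335$.

Fix $1\le j\le s-2$ and $0<\delta<\frac1{2j}$. In an $r$-focal-free code, let $\C_1$ be the set of codewords with $j$ pairwise disjoint differences, each of size at most $\delta n$. Let $\C_0$ be the set of the other codewords. We bound $|\C_0|$ by Lemma~\ref{lem:short} with $a=\lfloor\delta n/2\rfloor$, and $|\C_1|$ by Lemma~\ref{lem:rest} with $m=\lfloor j\delta n\rfloor$. Letting $n\to\infty$ gives
\begin{equation}\label{eq:kappa}
\kappa_r\ge\min\Bigl\{\frac\delta2\log\frac{1-j\delta}{j\delta},\ \ \frac{1-j\delta}{s-j}-j\delta\log\frac{s-j}{s-j-1}\Bigr\}.
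\end{equation}
When $j=1$, the code $\C_0$ has minimum distance greater than $\delta n$. In that case the first term may be replaced by $h(\delta/2)$, or by $h(\xi)$ with $\xi$ as above.

\emph{Large $r$.} Take $j=\lfloor s/25\rfloor$ and $\delta=\frac1{3s}$, so that $j\delta\to\frac1{75}$ as $s\to\infty$. After multiplication by $s$, the two terms in \eqref{eq:kappa} tend to $\frac16\log74>1.03$ and $\frac{74-\log e}{72}>1.007$.

\emph{Any $r\ge5$.} Take $j=1$ and $\delta=0.36/s$. Since $h$ is concave and $s\ge4$, we have $s\,h(\delta/2)\ge4h(0.045)>1$. Also $(s-1)\log\frac{s-1}{s-2}\le3\log\frac32<1.76$. Hence the second term in \eqref{eq:kappa} is at least
\[
\frac{1-2.76\,\delta}{s-1}=\frac{1-0.9936/s}{s-1}>\frac1s.
\]

\emph{The case $r=4$.} Take $j=1$, $\delta=0.1164$ and $\xi=0.062$. Then $2\xi(1-\xi)<\delta$ and $h(\xi)>0.3353$. For $\C_1$ we use the first bound in Lemma~\ref{lem:rest}, in which $\tau/n\to0.4418$ and $\binom{n-m}\tau=2^{2\tau+o(n)}$. This replaces the second term in \eqref{eq:kappa} by
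\[
3\cdot0.4418-h(0.4418)>0.3351,
\]
where we used $h(\frac12-v)\le1-\frac{2v^2}{\ln2}$. Thus $\kappa_4>0.335$, which completes the proof.
\end{proof}

\end{document}
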